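\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\bD}{\bar\Delta}

\begin{document}

\title{The finite-size threshold for gravity wave turbulence in a flume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a sharp threshold for the loss of four-wave interactions among
deep-water gravity waves in a rectangular basin of size $L$. By the accepted
criterion, most resonances are lost unless the relative resonance broadening
exceeds $(kL)^{-1}$, which requires a steepness $\gamma>(kL)^{-1/4}$. We keep
the nonlinear frequency shift in the resonance condition and prove that the
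discrete collision term converges to Hasselmann's integral already for
$\gamma\ge(kL)^{-1+\eps}$. This holds for every aspect ratio, for generic
spectra, and for all but a vanishing fraction of the modes. The exponent $-1$
is optimal. If the broadening is treated as a free parameter, the transition
occurs at the scale $(kL)^{-4}$. Far above this scale the collision term has
its open-sea value, far below it the term vanishes, and at this scale the
quasi-resonant quartets form a Poisson process. The theorems concern the
collision term and the supply of quasi-resonances. They are not a derivation of
the kinetic equation from the Euler equations.
\end{abstract}

\section{Introduction}

Weak turbulence theory describes random water waves by Hasselmann's kinetic
equation \cite{hasselmann,ZLF}, which is derived for an unbounded surface.
Laboratory and numerical tests use finite basins, where the wavevectors lie on
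a lattice and exact four-wave resonances are sparse \cite{kartashova,lnp}.
Energy must then be carried by quasi-resonances, that is, by quartets whose
frequency mismatch is below the nonlinear broadening $\Gamma$. To interpret such
tests one needs to know when there are enough of these.

Denissenko, Lukaschuk and Nazarenko \cite{DLN} measured spectra
$E_\omega\propto\omega^{-\nu}$ in a $6\times12$~m flume and found that $\nu$
falls from about $6.5$ to about $3.5$ as the forcing grows. They concluded that
discreteness arrests most four-wave resonances at every steepness for which the
waves are weakly nonlinear. Their criterion, taken from \cite{sandpile},
compares $\Gamma\sim\gamma^4\omega$ with the frequency step $\omega/(kL)$
between neighbouring modes, and gives
\begin{equation}\label{old}
\gamma>(kL)^{-1/4}.
\end{equation}
This comparison has remained the standard one \cite{LN,eyink,FM}, although
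simulations show spectral transfer far below it \cite{TY,meso,lnp}. For the
Schr\"odinger dispersion law in dimension $d\ge3$ it is known to be too
restrictive. On generic tori, Buckmaster, Germain, Hani and Shatah \cite{BGHS}
obtained the collision integral for broadenings down to $L^{-d+\eps}$, and Deng
and Hani \cite{DH} derived the kinetic equation with kinetic time of order
$L^2$. Those arguments use the quadratic form of the dispersion law.

In this paper we find the threshold for gravity waves. Let $N\sim kL$. A mode
belongs to about $N^4$ quartets, so the mean spacing of their mismatches is
$N^{-4}$. The idea of comparing a broadening with the spacing of all directly
coupled states is familiar from quantum dots \cite{AGKL}. The difficulty is to
prove that the mismatches are evenly spread on so fine a scale. Exponential sum
estimates naturally stop at the scale $N^{-2}$, since each mode lies in about
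$N^2$ trivial quartets with zero mismatch.

We pass from $N^{-2}$ to $N^{-4}$ by using the nonlinear frequency shift. It has
size $\gamma^2\gg\Gamma$, so it has to be kept in any case. We show that it
responds to a change of the spectrum differently on different quartets. For a
generic spectrum it therefore scatters the mismatches over an interval of length
$\gamma^2$, and arithmetic information is needed only at that coarser scale.
There it follows from the decoupling theorem of Bourgain and Demeter \cite{BD}.
The two resulting conditions, $\gamma^2\gg N^{-2}$ and $\gamma^4\gg N^{-4}$,
coincide. Up to an arbitrarily small loss in the exponent, they replace
(\ref{old}) by
\begin{equation}\label{new}
\gamma>(kL)^{-1}.
\end{equation}
Here ``generic'' means with probability tending to one under an arbitrarily
small, fixed, smooth random perturbation of any given spectrum. Randomising a
curve to obtain Poisson statistics for nearby lattice points goes back to Sinai
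and Major \cite{sinai,major}. In our problem the basin and the linear dispersion
law are not random.

\section{Theoretical background}

We use units in which gravity and the typical wavenumber equal one, so that
$\omega(k)=|k|^{1/2}$. The map $\nabla\omega$ is a diffeomorphism of
$\R^2\setminus0$, and the Hessian of $\omega$ has the nonzero eigenvalues
$-\frac14|k|^{-3/2}$ and $\frac12|k|^{-3/2}$. We write $X\lesssim Y$ for
$X\le CY$ with $C$ independent of $N$, and $\psi_h(x)=h^{-1}\psi(x/h)$ for
rescaled profiles.

\subsection{Weak turbulence theory, resonant quartets.}

Fix a band $A=\{k_{\min}<|k|<k_{\max}\}$ with $0<k_{\min}<k_{\max}<\infty$. A
\emph{quartet} is $q=(k_0,k_1,k_2,k_3)\in A^4$ with $k_0+k_1=k_2+k_3$. Put
\[
\Delta_qf=f(k_0)+f(k_1)-f(k_2)-f(k_3),\qquad \Omega_q=\Delta_q\omega .
\]
We label the quartets with $k_0=k$ by $(k_1,k_2)$, so they form an open set
$Q(k)\subset\R^4$. It carries the resonant measure
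$d\cM_k=\delta(\Omega_q)\,dk_1dk_2$, which is finite (see the proof of
Lemma~\ref{coarse}). Hasselmann's integral for a wave action spectrum $n$ is
\begin{equation}\label{I}
I(k)=\int w(q)B_q[n]\,d\cM_k,\qquad
B_q[n]=n_2n_3(n_0+n_1)-n_0n_1(n_2+n_3),
\end{equation}
where $n_a=n(k_a)$. The weight $w$ is a constant times the squared interaction
coefficient, cut off to the band. We only assume that $w$ is continuous,
compactly supported in $A^4$, and symmetric in $k_2,k_3$.

Write $k_a=(x_a,y_a)$. Call $q$ \emph{regular} if the four numbers $|x_a|$ are
nonzero and distinct, the same is true of the $|y_a|$, and
\[
F:=\omega(k_0)+\omega(k_1)-2\omega\big((k_0+k_1)/2\big)\ne0,\qquad x_2<x_3 .
\]
The last condition only fixes the order of $k_2,k_3$. A \emph{window} is a
compact set of regular quartets in $Q(k)$.

If $k$ is off the coordinate axes, $\cM_k$-almost every quartet is regular after
reordering. Indeed, $\{\Omega=0\}$ is a smooth hypersurface except at
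$k_1=k_2=k$. Each excluded relation between the $x_a$ defines a hyperplane on
which $y_1,y_2$ are free. There $\Omega$ is analytic, and it is not locally
constant because
$(\partial_{y_1}+\partial_{y_2})\Omega=\partial_y\omega(k_1)-\partial_y\omega(k_2)$.
So its zero set in the hyperplane is null. The same holds with $x$ and $y$
exchanged. Finally, $F=0$ confines $k_1$ to a null set, and the $k_1$-marginal of
$\cM_k$ has a density, since $\nabla_{k_2}\Omega\neq0$ unless $k_2=k_3$.

\subsection{Nonlinear frequency shift.}

A spectrum $\gamma^2n$ shifts the frequency of the wave $k$ by
$\gamma^2\sigma[n](k)$, where
\[
\sigma[n](k)=2\int T(k,j)\,n(j)\,dj
\]
and $T$ is the diagonal part of the Zakharov kernel \cite{LHP,HGS,Z10}. With
$\omega=\omega(k)$ and $\omega'=\omega(j)$,
\begin{align}
T(k,j)=-\frac1{16\pi^2\omega\omega'}\Big\{&3|k|^2|j|^2+(k\cdot j)^2
-4\omega\omega'(k\cdot j)(|k|+|j|)\label{T}\\
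&+\frac{2(\omega+\omega')^2(k\cdot j-|k||j|)^2}{|k+j|-(\omega+\omega')^2}
+\frac{2(\omega-\omega')^2(k\cdot j+|k||j|)^2}{|k-j|-(\omega-\omega')^2}\Big\}.
\nonumber
\end{align}
The last fraction is zero at $j=k$, by continuity. The numerical prefactor
depends on conventions and plays no role below.

\subsection{Discrete wave turbulence.}

In a rectangular basin the wavevectors lie on
$\Lambda=N^{-1}(\alpha\Z\times\alpha^{-1}\Z)$, where $\alpha>0$ is fixed and
arbitrary. For a periodic box $N=\sqrt{L_xL_y}/2\pi$, and we let $G$ be the
trivial group. We model a flume with walls by reflection. Then
$N=\sqrt{L_xL_y}/\pi$, and the spectrum is invariant under the group $G$ of maps
$(x,y)\mapsto(\pm x,\pm y)$. This model ignores phase correlations between a
wave and its mirror images.

If the mode $j$ has action $\gamma^2N^{-2}n(j)$, the shift and the shifted
mismatch are
\begin{equation}\label{shift}
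\sigma_N[n](k)=\frac2{N^2}\sum_{j\in\Lambda}T(k,j)n(j)-\frac{T(k,k)n(k)}{N^2},
\qquad \tO_q=\Omega_q+\gamma^2\Delta_q\sigma_N[n].
\end{equation}
Let $Q_N(k)$ be the set of lattice quartets with $k_0=k$. The discrete collision
term is
\begin{equation}\label{IN}
I_N(k)=N^{-4}\sum_{q\in Q_N(k)}w(q)B_q[n]\,\varphi_\Gamma(\tO_q).
\end{equation}
The line shape $\varphi$ is any measurable function with $\int\varphi=1$ and
$0\le\varphi(x)\lesssim(1+x^2)^{-1}$. This covers a sharp cutoff, a Lorentzian,
and the $\sin^2x/x^2$ profile of finite-time perturbation theory. Broadened
collision terms of this kind are used in \cite{janssen,PY}, and with the
frequency shift in \cite{GS}.

\section{Setup and results}

We take the spectrum from the ensemble
\begin{equation}\label{ens}
n=f_0+\sum_{i\ge1}s_if_i .
\end{equation}
The $s_i$ are independent, with a common continuous density $p$ supported in
$[-1,1]$. The $f_i\in C_c^\infty(A)$ are real, $G$-invariant and independent of
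$N$, and $\sum_i\|f_i\|_{C^l}<\infty$ for every $l$. We assume that, for some
nonempty $G$-invariant open set $U\subset A$, every $G$-invariant function in
$C_c^\infty(U)$ is a $C^\infty$-limit of linear combinations of $f_1,f_2,\dots$.

To construct such an ensemble, multiply a countable dense family of invariant
functions on $U$ by rapidly decreasing constants. Thus $f_0$ is arbitrary, and
the perturbation can be as small and as localised as we like. In particular we
can keep $n\ge0$ whenever $f_0\ge0$ is not identically zero.

In the theorems $N\to\infty$ along a sequence, $\gamma$ and $\Gamma$ depend on
$N$, and $\eps>0$ is fixed. We say that a statement holds \emph{for typical
modes} if there are sets $\mathcal E_N$ of $o(N^2)$ modes such that it holds for
every sequence $k^N\in(\Lambda\cap A)\setminus\mathcal E_N$ converging to a point
$k\in A$ off the axes. The sets $\mathcal E_N$ will not depend on the ensemble or
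on $w,\varphi,\Gamma$. Through the labels $(k_1,k_2)$, a window for $k$ is also a
window for $k^N$ when $N$ is large.

\begin{theorem}\label{main}
Let $\gamma\to0$, $\gamma\ge N^{-1+\eps}$ and $\Gamma=o(\gamma^2)$. For typical
modes:

(a) if $N^4\Gamma\to\infty$, then $I_N(k^N)\to I(k)$ in probability;

(b) if $N^4\Gamma\to0$, then $I_N(k^N)\to0$ in probability.
\end{theorem}

\begin{theorem}\label{poisson}
Let $\gamma\to0$ and $\gamma\ge N^{-1+\eps}$. For typical modes, the points
$(q,N^4\tO_q)$, $q\in Q_N(k^N)$, converge in distribution to the Poisson process
with intensity $d\cM_k\,dz$, in the vague topology on
$\{\text{regular quartets}\}\times\R$.
\end{theorem}

So for $\Gamma=cN^{-4}$ and a window $\cC$ with $\cM_k$-null boundary, the number
of quartets in $\cC$ with $|\tO_q|\le\Gamma$ is asymptotically Poisson with mean
$2c\cM_k(\cC)$.

\begin{theorem}\label{frozen}
Let $0<\gamma\le N^{-1-\eps}$ and $\Gamma\lesssim\gamma^4$. For typical modes and
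any window $\cC$, the probability that some $q\in Q_N(k^N)\cap\cC$ has
$|\tO_q|\le\Gamma$ is $O(N^{-\eps})$.
\end{theorem}

With the broadening $\Gamma\asymp\gamma^4$ used in (\ref{old}),
Theorem~\ref{main}(a) applies whenever $N^{-1+\eps}\le\gamma\ll1$.
Theorem~\ref{frozen} shows that the exponent $-1$ cannot be lowered. This is the
precise meaning of (\ref{new}). In the proofs we put $\mu=\gamma^2$.

\subsection{Quartets at the scale of the frequency shift.}

This subsection is deterministic and uses only the linear frequencies. We need
the case $n=3$, $p=4$ of \cite[Theorem 1.1]{BD}, which applies because the graph
of $\omega$ has nonzero Gaussian curvature. Cover a compact subset of
$\R^2\setminus0$ by boundedly overlapping discs $\theta$ of radius $1/M$. If the
Fourier transform of $g_\theta$ is supported within $O(M^{-2})$ of the graph of
$\omega$ over $\theta$, then for every $\eps'>0$
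\begin{equation}\label{dec}
\Big\|\sum_\theta g_\theta\Big\|_{L^4(\R^3)}^4\lesssim
M^{2+\eps'}\sum_\theta\|g_\theta\|_{L^4(\R^3)}^4 .
\end{equation}
For $a\in C_c^\infty(\R^2\setminus0)$ let
$u_a(x,t)=N^{-2}\sum_{j\in\Lambda}a(j)e^{i(j\cdot x+t\omega(j))}$. It is periodic
in $x$ with respect to the dual lattice $\Lambda^*$, whose spacing is of order
$N$. Angle brackets denote the mean over $x$.

\begin{lemma}\label{L4}
For $N\lesssim S\lesssim N^2$ and every $\eps'>0$,
\[
\int_{S\le|t|\le2S}\langle|u_a|^4\rangle\,dt\lesssim SN^{-4+\eps'} .
\]
\end{lemma}

\begin{proof}
Let $M$ be a large constant times $S/N$, so that $M\lesssim N$ and
$\lambda:=S/M^2\gtrsim1$. Split $a=\sum a_\theta$ into $O(M^2)$ pieces by a smooth
partition of unity at scale $1/M$, and write $u_\theta=u_{a_\theta}$. Poisson
summation gives
\[
u_\theta(x,t)=\sum_{y\in\Lambda^*}J_\theta(x+y,t),\qquad
J_\theta(x,t)=\int a_\theta(j)e^{i(j\cdot x+t\omega(j))}dj .
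\]
Let $S/2\le|t|\le4S$ and put $j=j_\theta+v/M$, where $j_\theta$ is the centre of
$\theta$. Up to a constant the phase is $z\cdot v+tM^{-2}\Phi(v)$, where
$z=(x+t\nabla\omega(j_\theta))/M$, and $\Phi$ has uniformly bounded derivatives
and a uniformly nondegenerate Hessian. Stationary phase for
$|z|\lesssim\lambda$, and integration by parts otherwise, give
$|J_\theta|\lesssim M^{-2}\lambda^{-1}(1+|z|/\lambda)^{-3}$. Since
$M\lambda\asymp N$, summing over $y$ yields
\[
|u_\theta(x,t)|\lesssim S^{-1}\qquad(S/2\le|t|\le4S).
\]
For all other $t$ we use the trivial bound $|u_\theta|\lesssim M^{-2}$.

Take a Schwartz function $\beta$ with compactly supported Fourier transform and
$|\beta|\ge1$ on $[-1,1]$. For $S\le|t_0|\le2S$, the two bounds give
\[
\int\langle|u_\theta|^4\rangle\Big|\beta\Big(\frac{t-t_0}{M^2}\Big)\Big|^4dt
\lesssim M^2S^{-4}+M^{-8}M^2(M^2/S)^4\lesssim M^2S^{-4}.
\]
Apply (\ref{dec}) to
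$g_\theta=u_\theta\,\beta((t-t_0)/M^2)\beta(x_1/X)\beta(x_2/X)$, divide by $X^2$
and let $X\to\infty$. We obtain
\[
\int_{|t-t_0|\le M^2}\langle|u_a|^4\rangle dt\lesssim
M^{2+\eps'}\cdot M^2\cdot M^2S^{-4}\lesssim M^2N^{-4+\eps'} .
\]
Now sum over $O(S/M^2)$ values of $t_0$.
\end{proof}

Let $\psi^+$ be the convolution of $(1+x^2)^{-1}$ with the Fej\'er kernel. It is
even, it is comparable to $(1+x^2)^{-1}$, and its Fourier transform has compact
support. Take $a,b\in C_c^\infty(\R^2\setminus0)$ and a function $\psi$ with
$|\psi|\lesssim\psi^+$ and $\hat\psi$ compactly supported. Define the density of
pairs with momentum $K\in\Lambda$ and frequency $E$ by
\[
R_N(K,E)=N^{-2}\sum_{j\in\Lambda}a(j)b(K-j)\,
\psi_\mu\big(E-\omega(j)-\omega(K-j)\big).
\]
Let $R$ be the same expression with $\int dj$ in place of $N^{-2}\sum_j$. We
write $R_N^+,R^+$ when $\psi=\psi^+$ and $a=b$ is a fixed nonnegative cutoff equal
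to one on $A$. Put $\|R\|^2=N^{-2}\sum_K\int|R(K,E)|^2dE$.

\begin{lemma}\label{pairs}
For $N^{-2}\le\mu\le1$ we have $\|R\|\lesssim1$ and
$\|R_N-R\|^2\lesssim N^{\eps'}(N^{-1}+N^{-2}\mu^{-1})$.
\end{lemma}

\begin{proof}
The Fourier transform of $R_N$ in $E$, with kernel $e^{itE}$, is
$\hat\psi(\mu t)P_N(K,t)$, where
\[
P_N(K,t)=N^{-2}\sum_ja(j)b(K-j)e^{it(\omega(j)+\omega(K-j))}.
\]
The same holds for $R$ with the corresponding integral $P$. Only
$|t|\lesssim1/\mu$ and $O(N^2)$ values of $K$ contribute. The only critical point
of the phase is $j=K/2$, and it is nondegenerate. Hence
$|P|\lesssim(1+|t|)^{-1}$ uniformly in $K$, which gives $\|R\|\lesssim1$.

For $|t|\le cN$ with $c$ small, Poisson summation and integration by parts give
$P_N-P=O(N^{-10})$. On $|t|\ge cN$ the contribution of $P$ to the squared norm is
$O(1/N)$. For $P_N$, Parseval's identity gives
$N^{-2}\sum_K|P_N|^2=N^2\langle|u_au_b|^2\rangle$. Apply the Cauchy--Schwarz
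inequality and Lemma~\ref{L4}, and sum over dyadic $S$ with
$N\lesssim S\lesssim1/\mu$.
\end{proof}

We record the quartets through $k^N$, with their linear mismatches
$\xi=\Omega_q/\mu$, in the measure
\[
\rho_N=\frac1{N^4\mu}\sum_{q\in Q_N(k^N)}\delta_{(q,\,\Omega_q/\mu)} .
\]

\begin{lemma}\label{coarse}
Let $\mu\to0$ and $\mu\ge N^{-2+2\eps}$. For typical modes:

(i) $\int(1+\xi^2)^{-1}d\rho_N\lesssim1$;

(ii) $\rho_N\to d\cM_k\,d\xi$ vaguely on $Q(k)\times\R$;

(iii) given a window $\cC$ and $C_0>0$, one can remove atoms of total mass $o(1)$
from the restriction of $\rho_N$ to $\cC\times[-C_0,C_0]$ so that the remaining
measure $\rho_N'$ satisfies
\begin{equation}\label{frost}
\int_{0<|q'-q|\le r}\frac{d\rho_N'(q',\xi')}{|q'-q|}\lesssim r
\qquad\text{for all } q\in Q_N(k^N),\ r>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The exceptional set.} Let $D=R_N-R$ and
\[
e_N(k_0)=N^{-2}\sum_{k_1\in\Lambda\cap A}
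\big|D\big(k_0+k_1,\omega(k_0)+\omega(k_1)\big)\big| .
\]
As a function of $E$, $D$ has frequencies $O(1/\mu)$. It is therefore reproduced
by convolution with a Schwartz function of width $\mu$, and
$|D|\lesssim|D|*\psi^+_\mu$. Grouping the pairs $(k_0,k_1)$ by their sum gives
\[
N^{-2}\sum_{k_0\in\Lambda\cap A}e_N(k_0)\lesssim
N^{-2}\sum_K\int|D|\,R_N^+\,dE\le\|D\|\,\|R_N^+\|\to0
\]
by Lemma~\ref{pairs}. Consider a countable family of triples $(a,b,\psi)$. It
consists of the triple defining $R_N^+$ and of the triples $(a,b,h\psi^+)$, where
$a,b$ run over a uniformly dense subset of $C_c^\infty(A)$, and $h$ runs over a
dense subset of $C_0(\R)$ with $\hat h\in C_c^\infty$. By Markov's inequality and
a diagonal argument there are sets $\mathcal E_N$ of size $o(N^2)$ such that
$\max_{k_0\notin\mathcal E_N}e_N(k_0)\to0$ for each triple. From now on
$k_0=k^N$, and $R,R_N$ are evaluated at $(k_0+k_1,\omega(k_0)+\omega(k_1))$.

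\emph{Parts (i) and (ii).} We have $R(K,\cdot)=H_K*\psi_\mu$, where $H_K$ is the
density of the image of $a(j)b(K-j)dj$ under $j\mapsto\omega(j)+\omega(K-j)$. By
the Morse lemma with parameters, $H_K(E)$ is continuous in $(K,E)$ away from the
critical value $E=2\omega(K/2)$ and has at most a logarithmic singularity there,
uniformly in $K$. Hence
\begin{equation}\label{log}
|R|\lesssim\log\Big(2+\frac1{|F|+\mu}\Big),
\end{equation}
and $R-H_K\int\psi\to0$ uniformly where $|F|$ is bounded below.

Near its zero set, $F$ is a smooth function of $k_1$ whose only critical point,
$k_1=k_0$, is nondegenerate. So the number of lattice points $k_1\in A$ with
$|F|\le\tau$ is $O(N^2(\tau+1/N)^{1/2})$. Summing over dyadic $\tau\ge\mu$ gives
$N^{-2}\sum_{k_1}|R|^2\lesssim1$. Applied to $R^+$, together with $e_N\to0$, this
proves (i). The same estimates show that $\cM_k$ is finite and that the region
$|F|\le\tau$ contributes uniformly little as $\tau\to0$.

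Let $g=c(k_1)a(k_2)b(k_3)h(\xi)\psi^+(\xi)$ with $c\in C_c(A)$. Convergence of
Riemann sums now gives
\[
\int g\,d\rho_N=N^{-2}\sum_{k_1}c(k_1)R_N
=N^{-2}\sum_{k_1}c(k_1)R+o(1)\to\int g\,d\cM_k\,d\xi .
\]
For a general continuous $g$ of compact support, approximate $g/\psi^+$ uniformly
by sums of products $c\,a\,b\,h$ and use (i). This proves (ii).

\emph{Part (iii).} On $\cC$, $|F|$ is bounded below, so $R^+\le C$ by (\ref{log}).
Remove the atoms whose $k_1$ satisfies $|R_N^+-R^+|>1$. For such $k_1$ we have
$R_N^+\le(C+1)|R_N^+-R^+|$, so the removed mass is $O(e_N(k^N))=o(1)$. Each
remaining $k_1$ carries mass $O(N^{-2}R_N^+)=O(N^{-2})$. A ball of radius
$r\gtrsim1/N$ in $Q(k)$ therefore has mass $O(r^2)$. Distinct lattice quartets are
at distance $\gtrsim1/N$, and a dyadic sum gives (\ref{frost}).
\end{proof}

\subsection{Dependence of the shift on the spectrum.}

We next show that the shift distinguishes any finite collection of modes. For a
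signed measure $\nu$ put $\|\nu\|_l=\sup\{|\nu(f)|:\|f\|_{C^l(\R^2)}\le1\}$.

\begin{lemma}\label{sep}
(i) Let $f$ be smooth, $G$-invariant and zero outside $A$. Then $\sigma_N[f]$
extends from the lattice to a smooth $G$-invariant function on a fixed
neighbourhood of $\bar A$. There $\|\sigma[f]\|_{C^l}\lesssim\|f\|_{C^l}$ and
$\|\sigma_N[f]-\sigma[f]\|_{C^l}\lesssim N^{-1}\|f\|_{C^{l+1}}$ for every $l$.

(ii) A $G$-invariant distribution with finite support in $\bar A$ which
annihilates all $\sigma[f_i]$, $i\ge1$, is zero.

(iii) For every $M$ there is $r$ such that all $G$-invariant signed measures
$\nu$ on $\bar A$ supported on at most $M$ points satisfy
\[
\max_{1\le i\le r}|\nu(\sigma[f_i])|\gtrsim\|\nu\|_{2M}.
\]
\end{lemma}

\begin{proof}
(i) In the first fraction of (\ref{T}) substitute $j=-k+z$, and in the other terms
$j=k+z$. For $k\in\Lambda$ the sums over $j\in\Lambda$ become sums over
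$z\in\Lambda$, which make sense for all $k$. This defines the extension.

The first denominator is at most $-2\omega\omega'$. The second fraction is a
smooth multiple of $\vartheta/(1-\vartheta)$, where
\[
\vartheta=\frac{(\omega(k)-\omega(k+z))^2}{|z|}
\le\frac{|\omega-\omega'|}{\omega+\omega'}\le1-c .
\]
The numerator of $\vartheta$ is smooth and vanishes to second order at $z=0$.
Thus every $k$-derivative of each summand is Lipschitz and compactly supported in
$z$. The Riemann sums converge at the rate $1/N$, and the last term of $\sigma_N$
is $O(N^{-2})$.

(ii) Let $u$ be such a distribution, with support $\Sigma$. By (i) and the
assumption on the $f_i$, it annihilates $\sigma[f]$ for all invariant
$f\in C_c^\infty(U)$. The function $\Psi(j)=u(T(\cdot,j))$ is $G$-invariant and
real analytic on the connected set $\R^2\setminus(\{0\}\cup\Sigma\cup-\Sigma)$. It
vanishes on the part of $U$ in this set, so it vanishes identically. Since
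$T(-k,-j)=T(k,j)$, the even and odd parts of $u$ also have $\Psi=0$. We may
therefore suppose that $u$ is even or odd.

Suppose $k_*\in\Sigma$. At $k_*$, $u$ acts as $f\mapsto P(\partial)f(k_*)$ plus
lower order terms, where $P\ne0$ is a homogeneous polynomial of some degree $l$.
The points $\pm k_*$ together act on $T(k,j)\pm T(-k,j)$ at $k=k_*$, and the other
points of $\Sigma$ contribute a smooth function of $j$ near $k_*$. Put $z=k-j$. By
(\ref{T}), for $k,j$ near $k_*$,
\[
T(k,j)\pm T(-k,j)=\text{smooth}+|z|\,g(k,|z|,z/|z|)
\]
with $g$ smooth. The leading singular part is
\[
H(z):=|z|\,g(k_*,0,z/|z|)=c_1\frac{(e\cdot z)^2}{|z|}+c_2|z|,\qquad
e=\frac{k_*}{|k_*|},\quad c_1\ne0 .
\]
Here $c_1$ comes from the second fraction in $T(k,j)$, and $c_2$ from the first
fraction in $T(-k,j)$. Hence
\[
0=\Psi(k_*-z)=P(\partial)H(z)+\text{smooth}+O(|z|^{2-l}).
\]
As $P(\partial)H$ is homogeneous of degree $1-l$, it must agree with a polynomial
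on $z\ne0$ (with zero if $l\ge2$). Its Fourier transform then agrees with a
polynomial on $\zeta\ne0$. But the transform of $1/|z|$ is $2\pi/|\zeta|$, so on
$\zeta\ne0$ the transform of $P(\partial)H$ is a nonzero constant times
\[
P(\zeta)\,\frac{3c_1(e\cdot\zeta)^2+(c_2-c_1)|\zeta|^2}{|\zeta|^5}.
\]
The numerator is a nonzero polynomial and $|\zeta|^5$ is not a rational function.
This is a contradiction, so $\Sigma$ is empty.

(iii) The support of $\nu$ lies in an $M\times M$ rectangular grid inside a fixed
square. Newton interpolation on this grid replaces $f$ by a polynomial of degree
less than $M$ in each variable, without changing $\nu(f)$. Divided differences
are bounded by derivatives, so the coefficients are $O(\|f\|_{C^{2M}})$ uniformly
in the grid. Thus $\|\nu\|_{2M}\lesssim\max_{a,b<M}|\nu(x^ay^b)|$.

If (iii) fails, there are $\nu_r$ with $\|\nu_r\|_{2M}=1$ and
$|\nu_r(\sigma[f_i])|\le1/r$ for $i\le r$. Along a subsequence the supports
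converge, and $\nu_r$ tends to a $G$-invariant distribution with finite support.
It is nonzero on some monomial and annihilates every $\sigma[f_i]$, contrary to
(ii).
\end{proof}

\subsection{Probability density functions.}

Put $Y_q^N=\Delta_q\sigma_N[n]$ and $Y_q=\Delta_q\sigma[n]$. Fix $C_0$ such that
both are always at most $C_0/2$ in modulus. With $\eta=\Gamma/\mu$ we have
\begin{equation}\label{rep}
\tO_q=\mu(\xi+Y^N_q),\qquad
I_N(k^N)=\int w(q)B_q[n]\,\varphi_\eta(\xi+Y_q^N)\,d\rho_N .
\end{equation}
Call regular quartets $q_1,\dots,q_m$ with the same $k_0$ \emph{disjoint} if their
other $3m$ modes lie in different $G$-orbits. A single regular quartet is the
case $m=1$.

\begin{lemma}\label{pdf}
The following hold for large $N$.

(i) $\E\big[|B_q[n]|\,\varphi_\eta(\xi+Y_q^N)\big]\lesssim1$, uniformly in $\xi$,
$\eta$ and all quartets $q$.

(ii) On a compact set of disjoint $m$-tuples, the joint density
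$p^N_{q_1\dots q_m}(y)$ of $Y^N_{q_1},\dots,Y^N_{q_m}$ converges uniformly to the
joint density $p_{q_1\dots q_m}(y)$ of $Y_{q_1},\dots,Y_{q_m}$, which is
continuous in all its variables.

(iii) If in addition $q$ ranges over a window and differs from all the $q_i$, the
joint density of $Y^N_{q_1},\dots,Y^N_{q_m},Y^N_q$ is $O(1/\min_i|q-q_i|)$.
\end{lemma}

\begin{proof}
Regard $\Delta_q$ as a signed measure and let $\bD_q$ be its average over $G$. The
two agree on invariant functions. We use the following formula. If
$Y=V\mathbf s+Z$, where $\mathbf s$ consists of $m$ of the $s_i$, the matrix $V$ is
invertible, and $Z$ is independent of $\mathbf s$, then $Y$ has the density
\begin{equation}\label{dens}
|\det V|^{-1}\;\E\prod_{i=1}^m p\big((V^{-1}(y-Z))_i\big).
\end{equation}

(i) The measure $\bD_q$ has at most $16$ atoms. Put $d(q)=\|\bD_q\|_{32}$. By parts
(i) and (iii) of Lemma~\ref{sep}, some $s_i$ enters $Y_q^N$ with a coefficient of
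modulus $\gtrsim d(q)$. So if $d(q)>0$, the density of $Y_q^N$ is $O(1/d(q))$. On
the other hand,
\[
B_q[n]=n_2n_3\,\Delta_qn-\tfrac12(n_2+n_3)
\big[(n_0+n_1+n_2+n_3)\Delta_qn-\Delta_q(n^2)\big].
\]
Hence $|B_q[n]|\lesssim d(q)$ for every $n$ in the ensemble, and (i) follows.

(ii) Put $\nu_i=\bD_{q_i}$. Testing against invariant bump functions around a
single orbit gives, for each fixed $l$,
\begin{equation}\label{indep}
\Big\|\sum b_i\nu_i\Big\|_l\gtrsim|b|\qquad\text{for all real vectors } b .
\end{equation}
By Lemma~\ref{sep}(iii), for some $r$ all singular values of the $m\times r$ matrix
$(\nu_i(\sigma[f_j]))$ are bounded below. Hence so is one of its $m\times m$
minors, and locally we can keep the same minor. Take it as $V$ in (\ref{dens}).
Both $V$ and $Z$ are continuous in the quartets, uniformly over the ensemble. By
Lemma~\ref{sep}(i) their lattice versions converge uniformly. This proves (ii).

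(iii) Suppose $q_1$ is nearest to $q$, and put $\tau=|q-q_1|$ and
$\nu_{m+1}=(\bD_q-\bD_{q_1})/\tau$. We claim that (\ref{indep}) holds for
$\nu_1,\dots,\nu_{m+1}$.

Let $\tau$ be small. Invariant bump functions which are constant near a single
orbit vanish on $\nu_{m+1}$ and recover $b_1,\dots,b_m$. Next choose a mode $k_a$
of $q_1$ which is displaced by $\gtrsim\tau$ in $q$. Take an invariant bump
function around its orbit which, near $k_a$, is affine, vanishes at $k_a$, and has
unit gradient along the displacement. It exists because $k_a$ is off the axes. It
vanishes on $\nu_1,\dots,\nu_m$ and recovers $b_{m+1}$.

For $\tau$ bounded below, compactness reduces the claim to linear independence.
Suppose $\bD_q=\sum b_i\bD_{q_i}$. The left side charges exactly three orbits
besides that of $k_0$. So exactly one $b_i$ is nonzero, and it equals $1$. Up to
exchanging $k_2$ and $k_3$, the modes of $q$ are then reflections of those of
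$q_i$. Subtracting the $x$-components of the two momentum relations shows that the
sum of those terms of $x_1-x_2-x_3$ which changed sign is zero. If one, two or
three terms changed sign, this gives $x_a=0$, $|x_a|=|x_b|$ or $x_0=0$
respectively, contrary to regularity. The same applies to the $y$-components, and
the convention $x_2<x_3$ excludes the exchange. Thus $q=q_i$, a contradiction. The
claim is proved.

As in (ii), the matrix $(\nu_i(\sigma[f_j]))$ has a minor of order $m+1$ which is
bounded below. Its entries are bounded, and they change by $o(1)$ when $\sigma$ is
replaced by $\sigma_N$, because $\sigma_N[f_j]\to\sigma[f_j]$ in Lipschitz norm.
Replacing the row $\nu_{m+1}$ by $\bD_q$ multiplies the minor by $\tau$. Now use
(\ref{dens}).
\end{proof}

We need one consequence for pairs. The pairs in $\cC\times\cC$ which are not
disjoint form a closed set. It is $\cM_k\otimes\cM_k$-null, since for fixed $q$ it
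confines $q'$ to finitely many planes of dimension two. Let $O_\tau$ be its open
$\tau$-neighbourhood. Splitting at $|q-q'|=r$ and using parts (ii) and (iii) of
Lemma~\ref{coarse}, we find
\[
\limsup_{N\to\infty}\iint_{O_\tau,\ q\ne q'}\frac{d\rho_N'\,d\rho_N'}{|q-q'|}
\lesssim r+r^{-1}(\cM_k\otimes\cM_k)(\bar O_\tau).
\]
Letting $\tau\to0$ and then $r\to0$ gives
\begin{equation}\label{close}
\lim_{\tau\to0}\limsup_{N\to\infty}
\iint_{O_\tau,\ q\ne q'}\frac{d\rho_N'\,d\rho_N'}{|q-q'|}=0 .
\end{equation}

\subsection{The collision term.}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Reduction to a window.} For $|\xi|>C_0$ we have
$\varphi_\eta(\xi+Y_q^N)\lesssim\eta/\xi^2$. By Lemma~\ref{coarse}(i), this region
contributes $O(\eta)=o(1)$ to (\ref{rep}).

Let $0\le\kappa\le1$ be continuous and supported in a window $\cC$, and let
$\kappa'$ be $\kappa$ with $k_2,k_3$ exchanged. Insert the factor
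$1-\kappa-\kappa'$ into the part of (\ref{rep}) with $|\xi|\le C_0$. By
Lemmas~\ref{pdf}(i) and \ref{coarse}(ii), the expected modulus of the result has
upper limit at most
\[
C\int|w|(1-\kappa-\kappa')\,d\cM_k ,
\]
with $C$ independent of $\kappa$. Almost every quartet is regular after
reordering, so this can be made arbitrarily small, and so can the corresponding
part of $I(k)$. By Lemma~\ref{pdf}(i) again, the atoms removed in
Lemma~\ref{coarse}(iii) contribute $o(1)$ in mean. It remains to study
\[
Z_N(W)=\int W(q)\,\varphi_\eta(\xi+Y_q^N)\,d\rho_N'
\]
for $W=2\kappa\,wB[n]$. By Lemma~\ref{pdf}(ii), $\E Z_N(1)\lesssim1$. In particular,
evaluating $W$ at $k_0=k$ instead of $k^N$ changes $Z_N$ by $o(1)$ in mean.

\emph{Part (a).} First let $W$ be deterministic, continuous and supported in
$\cC$. As $\eta\to0$, Lemma~\ref{pdf}(ii) gives
$\E\varphi_\eta(\xi+Y_q^N)\to p_q(-\xi)$ uniformly. The limit is continuous and
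supported in $|\xi|\le C_0/2$. Hence, by Lemma~\ref{coarse},
\[
\E Z_N(W)\to\iint W(q)\,p_q(-\xi)\,d\xi\,d\cM_k=\int W\,d\cM_k .
\]
In $\E Z_N(W)^2$ we distinguish three kinds of pairs. Each atom has mass
$(N^4\mu)^{-1}$ and $\E\varphi_\eta(\xi+Y_q^N)^2\lesssim1/\eta$, so the pairs
$q=q'$ contribute
\[
O\big((N^4\mu\eta)^{-1}\big)=O\big((N^4\Gamma)^{-1}\big)=o(1).
\]
The pairs $q\ne q'$ in $O_\tau$ contribute arbitrarily little for small $\tau$, by
Lemma~\ref{pdf}(iii) with $m=1$ and (\ref{close}). We select the remaining pairs by
a continuous cutoff which vanishes on $O_{\tau/2}$ and equals one outside
$O_\tau$. On its support, Lemma~\ref{pdf}(ii) with $m=2$ gives
\[
\E\,\varphi_\eta(\xi+Y_q^N)\varphi_\eta(\xi'+Y_{q'}^N)\to p_{qq'}(-\xi,-\xi')
\]
uniformly, and the limit has integral one over $(\xi,\xi')$. Letting $N\to\infty$
and then $\tau\to0$, we get $\E Z_N(W)^2\to(\int W d\cM_k)^2$. Therefore
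$Z_N(W)\to\int W d\cM_k$ in probability.

The actual weight $2\kappa\,wB[n]$ is random, but it ranges over a compact set of
continuous functions, being a continuous image of $[-1,1]^{\mathbb N}$. Apply the
result to a finite net in this set and use
$|Z_N(W)-Z_N(W')|\le\|W-W'\|_\infty Z_N(1)$. This proves (a).

\emph{Part (b).} Fix $h>1$. The measure $\rho_N'$ has $O(N^4\mu)$ atoms, and each
satisfies $|\xi+Y_q^N|\le h\eta$ with probability $O(h\eta)$. So the probability
that any of them does is $O(hN^4\Gamma)=o(1)$. The terms with
$|\xi+Y_q^N|>h\eta$ contribute to $\E Z_N(1)$ at most
$C\int_{|x|>h}\varphi\lesssim1/h$. As $h$ is arbitrary, $Z_N(1)\to0$ in
probability.
\end{proof}

\subsection{Poisson statistics and the frozen regime.}

\begin{proof}[Proof of Theorem~\ref{poisson}]
It suffices to work in $\mathcal O=(\operatorname{int}\cC)\times J$, with $\cC$ a
window and $J$ a bounded open interval. Since $N^4\mu\to\infty$, all points in
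$\mathcal O$ come from atoms with $|\xi|\le C_0$. Each such atom gives a point with
probability $O((N^4\mu)^{-1})$. The expected number of points from the removed
atoms is thus $o(1)$, and we discard them. Let $\Pi_N$ be the remaining process and
$|\Pi_N|$ its number of points. Then $\E|\Pi_N|\lesssim1$, so the sequence is
tight. Let $\Pi$ be a subsequential limit.

Let $g\ge0$ be continuous, with compact support in the set of $m$-tuples of points
of $\mathcal O$ whose quartets are disjoint. Let $X_N$ be the sum of $g$ over
$m$-tuples of points of $\Pi_N$. By Lemmas~\ref{pdf}(ii) and \ref{coarse},
\begin{equation}\label{mom}
\E X_N=\iint g(\mathbf q,\mathbf z)\,
p^N_{\mathbf q}\Big(\frac{\mathbf z}{N^4\mu}-\boldsymbol\xi\Big)\,d\mathbf z\,
d(\rho_N')^{\otimes m}\to\iint g\,d\mathbf z\,d\cM_k^{\otimes m}.
\end{equation}
Since $X_N\lesssim|\Pi_N|^m$, we have $X_N^{1+1/m}\lesssim X_N|\Pi_N|$. By
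Lemma~\ref{pdf}(iii) and (\ref{frost}),
\[
\E\,X_N|\Pi_N|\lesssim\E X_N+
\iint_{q\notin\{q_1,\dots,q_m\}}\sum_{i=1}^m\frac{d\rho_N'(q,\xi)}{|q-q_i|}\,
d(\rho_N')^{\otimes m}\lesssim1 .
\]
So $X_N$ is uniformly integrable and (\ref{mom}) passes to $\Pi$. On disjoint
tuples, the $m$th factorial moment measure of $\Pi$ is therefore
$(d\cM_k\,dz)^{\otimes m}$.

By Lemma~\ref{pdf}(iii), the probability that $\Pi_N$ has two points whose quartets
form a pair in $O_\tau$ is at most a constant times the integral in (\ref{close}).
With points counted with multiplicity, this event is open in the vague topology.
Hence $\Pi$ almost surely has no two points with non-disjoint quartets. Its
factorial moment measures thus equal $(d\cM_k\,dz)^{\otimes m}$ on all of
$\mathcal O^m$. These moments determine the Poisson process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frozen}]
Apply Lemma~\ref{pairs} with $N^{-2}$ in place of $\mu$. Expanding the square and
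using $\psi^+*\psi^+>0$, we get
\[
N^{-4}\,\#\{\text{lattice quartets with }|\Omega_q|\le N^{-2}\}
\lesssim\|R_N^+\|^2\lesssim N^{\eps/2}.
\]
So for all but $O(N^{2-\eps/2})$ modes $k_0$, the set $Q_N(k_0)$ contains at most
$N^{2+\eps}$ such quartets. For large $N$, only these can have $|\tO_q|\le\Gamma$,
because $\Gamma+C_0\gamma^2<N^{-2}$. By Lemma~\ref{pdf}(ii), each of them that lies
in $\cC$ does so with probability $O(\Gamma/\gamma^2)=O(N^{-2-2\eps})$. A union
bound finishes the proof.
\end{proof}

\subsection{Spectra.}

The remarks in this subsection are order-of-magnitude interpretations, not
theorems. The sandpile argument of \cite{sandpile} assumes that the steepness
stays at its threshold at every scale. If the threshold is $\gamma\sim(kL)^{-a}$,
then $\gamma^2\sim k^3E_k$ gives
\[
E_\omega\propto\omega^{-5-4a}.
\]
The value $a=1/4$ gives the exponent $\nu=6$ with which the weakest runs of
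\cite{DLN} were compared. The threshold (\ref{new}) gives $\nu=9$ instead. By
Theorem~\ref{main}, the collision term shows no transition at $a=1/4$. In a large
basin, a shortage of quasi-resonances therefore does not select the spectrum
$\omega^{-6}$.

In the experiment of \cite{DLN} the peak wavenumber was about $4$~m$^{-1}$, so
$N\approx11$, and $\gamma$ ranged from $0.05$ to $0.21$. Criterion (\ref{old})
demands $\gamma>0.4$, above the whole range. Our threshold $1/N\approx0.09$ lies in
its lower part. This is compatible with their finding that the scaling is poorly
formed at $\gamma\approx0.074$ and clear at $\gamma\approx0.12$. However, $N$ is
modest and our results are asymptotic, so the numerical agreement should not be
given much weight.

\section{Conclusions}

Once the nonlinear frequency shift is included, the broadening at which a basin
loses its four-wave quasi-resonances is $(kL)^{-4}$ rather than $(kL)^{-1}$. With
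the usual broadening $\gamma^4$, the critical steepness is $(kL)^{-1+o(1)}$ rather
than $(kL)^{-1/4}$. We proved both sides of this transition and found the limiting
statistics at the critical broadening. No arithmetic condition on the aspect ratio
is needed, so square boxes and the $2:1$ lattice of \cite{DLN} are covered.

The results hold for generic spectra and typical modes, and we do not claim them
for every spectrum or every mode. As in criterion (\ref{old}), the broadening is an
input. Whether higher orders of the perturbation expansion remain negligible over a
kinetic time in the whole range $\gamma\gg1/(kL)$ is a separate question which we
have not addressed. If weak turbulence theory fails in part of that range for a
generic spectrum, the cause is not a lack of four-wave quasi-resonances.

\end{document}
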